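\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}

\begin{document}

\title{Equilibrium Propagation with Causal Boundary Conditions in Damped Lagrangian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium Propagation can train Lagrangian systems whose trajectories are periodic or constrained at both ends. If the system is launched from a given state, or if a periodic orbit is damped, a boundary term biases the gradient. We show that this term can be read from the ring-down that follows the nudge. The resulting rule uses two forward runs, nudges only the outputs, and needs no time reversal, gain or stored trajectory. It applies to nonlinear systems with mass-proportional damping of any strength. For fixed initial conditions it converges to the exact gradient when the Lagrangian is analytic. Its sensitivity to measurement errors grows rapidly with the duration of the task. We prove that this growth is unavoidable, and that no such rule exists for merely smooth Lagrangians. For periodic orbits analyticity is not needed and the bias can be cancelled exactly. Under an explicit non-resonance condition, fixed weights make the bias decrease geometrically with the number of periods observed, uniformly in the size of the network.
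\end{abstract}


\maketitle

\section{Introduction}

Physical systems that process signals do so by evolving in time, and nearly all of them dissipate energy. Their parameters can be trained by backpropagation through time on a digital model. It is preferable for the system to produce its own gradients, all at once, from a few experiments.

For static networks this is achieved by Equilibrium Propagation \cite{SB17,L21}. The outputs are weakly nudged, and the response of the variable conjugate to each parameter gives the corresponding component of the gradient. The method was carried over to trajectories in \cite{Scellier21,Kendall21,Massar25} by replacing the energy with the action. Massar \cite{Massar25} showed that it is exact for fixed end positions, for fixed end velocities and for periodic trajectories. He also identified two cases in which a boundary term survives. The first is that of causal boundary conditions, where the initial state is given. The second is that of damped periodic orbits, where the bias is of order $\Gamma T$ for damping rate $\Gamma$ and period $T$. These are the two cases most easily realised in a laboratory.

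The known exact remedies use some form of time reversal. Hamiltonian echo methods reverse the momenta and play the input backwards \cite{LPM23,PE25}. Pourcel \emph{et al.} \cite{Pourcel25} found the boundary term of the initial value problem intractable, and avoided it with a construction equivalent to an echo. Their dissipative version requires turning damping into gain. Time reversed error signals train damped systems exactly when the dynamics is linear \cite{BH25}, see also \cite{Hermans15}. The general analysis of B\"osch \emph{et al.} \cite{Bosch26} lists nonlinear damped trajectories as obstructed, unless the velocities are recorded and compensating forces are applied to every moving degree of freedom. Stern \emph{et al.} \cite{Stern26} argue that, once time reversal symmetry is broken, a causal supervisor acting only on the outputs cannot reproduce the gradient. They develop approximate rules instead.

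Here we show that, for the class of damped Lagrangians considered in \cite{Massar25}, such a supervisor can obtain the exact gradient. One keeps measuring after the nudge has been switched off. The nudged trajectory then rings down towards the free one, or oscillates around it, and the boundary term is a linear functional of this ring-down. The only changes to the original method are an exponential envelope on the nudge and a time dependent weight in the measurement. To our knowledge, no earlier rule gives the exact gradient for nonlinear damped trajectories with two runs and forces on the outputs alone.

We treat both cases left open in \cite{Massar25}. For fixed initial conditions we give a weight that works for every analytic Lagrangian, whether the motion is stable or not. We also show that smoothness would not suffice, and determine the precision that the measurements must have. For periodic orbits we cancel the bias at any damping, and give a well conditioned rule whose bounds do not depend on the number of degrees of freedom.

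The mathematical tools are classical: the conformal symplectic structure of uniformly damped motion \cite{Dressler88}, Chebyshev extrapolation \cite{DT19,Trefethen20}, the sequence transformation of Shanks \cite{Shanks55}, Dolph's window \cite{Dolph46}, and Krein's stability zones \cite{YS75}. Exponentially decaying excitations are also used in optics to offset losses \cite{Guan23}. What is new is their use to measure the boundary term, together with the matching impossibility results.

We begin by fixing the notation. We then derive the learning rule with its boundary term, and finally show how this term is measured.

\section{Setting up the problem}

\subsection{General formulation}

Consider a Lagrangian $L_0(x,\dot x,t,\alpha)$ with $x\in\mathbb R^d$ and trainable parameters $\alpha$. We treat one training example, whose input is contained in the explicit time dependence. The task lasts a time $T$ and has cost
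\begin{equation}
{\cal C}=\int_0^T C(x,t)\,dt ,
\end{equation}
where $C$ depends only on the output coordinates. We set $C=0$ for $t>T$. Both $L_0$ and $C$ are smooth in $x,\dot x,\alpha$, with derivatives that are piecewise continuous in $t$. We assume that $p=\partial L_0/\partial\dot x$ can be smoothly inverted for $\dot x$.

Damping at a known rate $\Gamma\ge0$ is included, as in \cite{Massar25}, through a factor $e^{\Gamma t}$. We leave this factor off the cost, so that the total Lagrangian is $e^{\Gamma t}L_0+\beta C$. The equations of motion are
\begin{equation}
\frac{d}{dt}\frac{\partial L_0}{\partial\dot x}+\Gamma\frac{\partial L_0}{\partial\dot x}-\frac{\partial L_0}{\partial x}=\beta e^{-\Gamma t}\,\frac{\partial C}{\partial x}.
\label{eq:EL}
\end{equation}
The nudge on the right hand side acts in real time, on the outputs only, and stops at $t=T$. The solution with $\beta=0$ is called the free trajectory. We specify it in one of two ways.

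{\bf Fixed initial conditions.} The values $x(0)$ and $p(0)$ are given and do not depend on $\alpha$. When $\alpha$ enters only through the potential, this amounts to fixing the initial position and velocity.

{\bf Periodic trajectories.} The Lagrangian $L_0$ has period $T$, and the free trajectory is an orbit of period $T$. We assume that none of its Floquet multipliers equals $1$, so that it depends smoothly on $\alpha$.

In both cases we seek the gradient $G_j=d{\cal C}/d\alpha_j$ of the cost of the free trajectory.

The experiment consists of two runs, with nudging strengths $\pm\beta$, both started from the state of the free trajectory at $t=0$. We monitor the conjugate variables $A_j=\partial L_0/\partial\alpha_j$. Their exact and measured responses are
\begin{equation}
r_j(t)=\left.\frac{dA_j(t)}{d\beta}\right|_{\beta=0},\qquad
\hat r_j(t)=\frac{A_j^{+\beta}(t)-A_j^{-\beta}(t)}{2\beta}.
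\end{equation}
We write $\delta$ for a bound on $|\hat r_j-r_j|$ over the observation window, including any measurement error. For a fixed window and perfect measurements, $\delta=O(\beta^2)$. We look for estimates of the form
\begin{equation}
\hat G_j=\int w(t)\,\hat r_j(t)\,dt ,
\label{eq:rule}
\end{equation}
with a weight $w$ that is common to all parameters. Each parameter then has to accumulate a single number.

\subsection{Illustrative example}\label{sec:example}

A network close to that of \cite{Massar25} is given by $L_0=\frac m2|\dot x|^2-V$ with
\begin{equation}
V=\frac{k_0}{2}|x|^2+\frac12\sum_{i\ne k}\alpha^{(2)}_{ik}\tanh x_i\tanh x_k+\sum_i\alpha^{(1)}_i\tanh x_i-F(t)\cdot x .
\end{equation}
Here $\alpha^{(2)}$ is symmetric and the force $F(t)$ is the input. The variable conjugate to the coupling $\alpha^{(2)}_{ik}$ is the local product $-\tanh x_i\tanh x_k$.

The function $\tanh$ and its first two derivatives are bounded by $1$. The Hessian of the potential therefore obeys
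\begin{equation}
\|V''-k_0\|\le k_1,\qquad k_1=2\max_i\sum_k|\alpha^{(2)}_{ik}|+\max_i|\alpha^{(1)}_i| ,
\label{eq:hess}
\end{equation}
for all $x$, and hence for inputs of any amplitude.

\section{Equilibrium Propagation}

It is convenient to work in phase space. Let $z=(x,p)$, let $H_0$ be the Legendre transform of $L_0$, and put
\begin{equation}
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}0&0\\0&I\end{pmatrix}.
\end{equation}
With $\nabla$ the gradient with respect to $z$, Eq.~\eqref{eq:EL} becomes
\begin{equation}
\dot z=J\nabla H_0-\Gamma\Pi z-\beta e^{-\Gamma t}J\nabla C .
\end{equation}
As a function on phase space, $A_j=-\partial H_0/\partial\alpha_j$.

Let $\xi$ be the derivative of the free trajectory with respect to $\alpha_j$. Let $\eta$ be the derivative of the nudged trajectory with respect to $\beta$ at $\beta=0$. They satisfy
\begin{equation}
\dot\xi=D\xi-J\nabla A_j,\qquad \dot\eta=D\eta-e^{-\Gamma t}J\nabla C,\qquad D=J\nabla^2H_0-\Gamma\Pi ,
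\label{eq:lin}
\end{equation}
where all coefficients are evaluated on the free trajectory. Moreover $\eta(0)=0$, $r_j=\nabla A_j\cdot\eta$, and $G_j=\int_0^T\nabla C\cdot\xi\,dt$.

The Hessian of $H_0$ is symmetric and $\Pi J+J\Pi=J$, so
\begin{equation}
D^\top J+JD=-\Gamma J .
\label{eq:conf}
\end{equation}
Using $J^\top J=I$ and $J^2=-I$, we find
\begin{equation}
\frac{d}{dt}\left(e^{\Gamma t}\xi^\top J\eta\right)=\nabla C\cdot\xi-e^{\Gamma t}r_j .
\label{eq:green}
\end{equation}
Integrating up to any time $\tau\ge T$ gives
\begin{equation}
G_j=\int_0^\tau e^{\Gamma t}r_j(t)\,dt+e^{\Gamma\tau}\xi(\tau)^\top J\eta(\tau).
\label{eq:master}
\end{equation}
For $\tau=T$ this is the phase space form of the identity in \cite{Massar25}. The integral is the usual Equilibrium Propagation estimate, and the last term is the boundary term. It contains $\xi$, whose direct measurement would take one experiment per parameter.

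For fixed initial conditions we can eliminate $\xi$. Let $\eta^h$ be the solution of the homogeneous equation $\dot\eta^h=D\eta^h$ with $\eta^h(T)=\eta(T)$, and put $r_j^h=\nabla A_j\cdot\eta^h$. The computation that led to Eq.~\eqref{eq:green} now gives
\begin{equation}
\frac{d}{dt}\left(e^{\Gamma t}\xi^\top J\eta^h\right)=-e^{\Gamma t}r^h_j .
\end{equation}
Since $\xi(0)=0$, the boundary term at $\tau=T$ equals $-\int_0^Te^{\Gamma t}r_j^h\,dt$. We thus obtain
\begin{equation}
G_j=\int_0^Te^{\Gamma t}\left[r_j(t)-r_j^h(t)\right]dt,
\qquad\text{where } r_j^h(t)=r_j(t)\text{ for } t\ge T .
\label{eq:ring}
\end{equation}

Equation~\eqref{eq:ring} has a simple meaning. After the nudge, $A_j$ rings freely. The function $r^h_j$ is this ring-down continued into the past, as though it had always been present. Subtracting it converts the retarded response $\eta$ into the advanced response $\eta-\eta^h$, which plays the role of the adjoint variable of backpropagation. Echo methods produce the advanced response by reversing the motion. We shall infer it from the ring-down, separately and locally for each parameter.

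\section{Measuring the boundary term}

\subsection{Smooth time dependence is not enough}\label{sec:smooth}

We first show that some hypothesis is needed. Call an \emph{output experiment} one in which the parameters and the time dependence of $L_0$ are held fixed, arbitrary forces are applied to the outputs, and the outputs and conjugate variables are recorded for as long as desired. We allow any number of such experiments, chosen adaptively, and any processing of the records.

Consider the two systems
\begin{equation}
L_0^\pm=\tfrac12\dot x_1^2+\tfrac12\dot x_2^2+\alpha\,\mu(t)\,x_1\pm\nu(t)\,x_1x_2 ,
\label{eq:pair}
\end{equation}
started at rest at the origin with $\alpha=0$. The functions $\mu$ and $\nu$ take values in $[0,1]$, with $\mu$ nonincreasing and $\nu$ nondecreasing. The output is $x_2$ and the conjugate variable is $A=\mu x_1$. Fix $0<\sigma<T/2$, and take $C=x_2$ for $T-\sigma\le t\le T$ and $C=0$ otherwise.

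The substitution $(x_1,\alpha)\to(-x_1,-\alpha)$ exchanges the two systems. Under any force $f(t)$ on $x_2$ they therefore have the same output and opposite values of $A$. Their gradients are also opposite, $G^-=-G^+$.

Let $g(t)=\int_0^te^{-\Gamma s}ds$, so that $0\le g(t)\le t$. The equations of motion are
\begin{equation}
x_1=g*(\alpha\mu\pm\nu x_2),\qquad x_2=g*(f\pm\nu x_1),
\label{eq:volterra}
\end{equation}
where $*$ denotes convolution on $[0,t]$. If $\alpha=0$ and $|f|\le1$, iteration gives $|x_1|+|x_2|\le\cosh t-1\le e^t$. Inserting this in the first equation and using that $\nu$ is nondecreasing, we get
\begin{equation}
|A(t)|\le\mu(t)\nu(t)e^t .
\label{eq:Abound}
\end{equation}

Now take $f=0$ and the upper sign. All terms in the iterated series for $\partial x_2/\partial\alpha$ are nonnegative. We keep only the first, and restrict the trainable force to $[0,\sigma]$ and the coupling to $[T-\sigma,T]$. This gives
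\begin{equation}
G^+\ge K_0\,\mu(\sigma)\,\nu(T-\sigma),\qquad
K_0=\int_{T-\sigma}^T\!dt\int_{T-\sigma}^t\!ds\int_0^\sigma\!ds'\,g(t-s)g(s-s')>0 .
\label{eq:Gbound}
\end{equation}

Finally choose $\mu$ and $\nu$ smooth, with $\mu=0$ for $t\ge T/2$, $\nu=0$ for $t\le T/2$, and $\mu(\sigma)\nu(T-\sigma)>0$. Then $x_1$ vanishes up to $T/2$ and $\mu$ vanishes afterwards, so $A\equiv0$ for every force. We conclude as follows.

{\bf Result 1.} \emph{There are two $C^\infty$ Lagrangians that give identical records in all output experiments, but have opposite nonzero gradients for fixed initial conditions.}

The ring-down must therefore remember its past. We shall see that either analyticity or periodicity guarantees this.

\subsection{Fixed initial conditions}\label{sec:analytic}

Suppose that $L_0$ is real analytic in all its arguments, and that the free trajectory exists for $0\le t\le2T$. The free trajectory is then analytic in time. Hence, for sufficiently small $\sigma>0$, the functions $D(t)$ and $\nabla A_j(t)$ are holomorphic near the rectangle
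\begin{equation}
{\cal R}=\{t\in\mathbb C:\ -\sigma\le{\rm Re}\,t\le2T+3\sigma,\ |{\rm Im}\,t|\le\sigma\}.
\end{equation}
This last property is all that we use. The cost and the target need not be analytic in time.

Because $\eta^h$ solves a linear equation with holomorphic coefficients, $\Phi(t)=e^{\Gamma t}r_j^h(t)$ is holomorphic near ${\cal R}$. Let $B$ bound $|\Phi|$ on ${\cal R}$. We observe $\Phi$ on $[T,T+2\sigma]$, and by Eq.~\eqref{eq:ring} we need its integral over $[0,T]$.

Introduce the variable
\begin{equation}
u(t)=\frac1c\tanh\frac{\pi(t-T-\sigma)}{4\sigma},\qquad c=\tanh\frac\pi4 ,
\end{equation}
and define $a_0>a_1>0$ by
\begin{equation}
c\cosh a_1=\tanh\frac{\pi(T+\sigma)}{4\sigma},\qquad c\cosh a_0=\tanh\frac{\pi(T+2\sigma)}{4\sigma}.
\end{equation}
The observed interval $[T,T+2\sigma]$ is mapped onto $[-1,1]$, and $[0,T]$ is mapped onto $[-\cosh a_1,-1]$.

The inverse map is $t=T+\sigma+(4\sigma/\pi)\,{\rm artanh}(cu)$. For $|v|<1$ one has $|{\rm Im\,artanh}\,v|<\pi/4$ and $|{\rm Re\,artanh}\,v|\le{\rm artanh}|v|$. The disc $|u|\le\cosh a_0$ is therefore mapped into ${\cal R}$. In particular, as a function of $u$, $\Phi$ is holomorphic and bounded by $B$ in the ellipse with foci $\pm1$ and semi-major axis $\cosh a_0$.

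For such a function the expansion in Chebyshev polynomials $\mathsf T_n$ converges inside the ellipse, and its coefficients obey (Theorem 8.1 of \cite{ATAP})
\begin{equation}
\Phi_n=\frac{\epsilon_n}{\pi}\int_{-1}^1\frac{\Phi\,\mathsf T_n(u)}{\sqrt{1-u^2}}\,du,\qquad |\Phi_n|\le2Be^{-na_0},
\label{eq:coef}
\end{equation}
with $\epsilon_0=1$ and $\epsilon_n=2$ for $n\ge1$. The coefficients involve only the observed interval. We truncate the series at degree $N$ and integrate it over $[0,T]$. The outcome is $\int_T^{T+2\sigma}Z_N\Phi\,dt$, where
\begin{equation}
Z_N(t)=\frac{\dot u(t)}{\pi\sqrt{1-u(t)^2}}\sum_{n=0}^N\epsilon_n\mathsf T_n(u(t))\int_0^T\mathsf T_n(u(t'))\,dt' .
\end{equation}
Accordingly we use the rule \eqref{eq:rule} with
\begin{equation}
w(t)=\begin{cases}e^{\Gamma t},&0\le t\le T,\\[2pt]-e^{\Gamma t}Z_N(t),&T<t<T+2\sigma .\end{cases}
\label{eq:wanalytic}
\end{equation}

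For $0\le t'\le T$ we have $|\mathsf T_n(u(t'))|\le e^{na_1}$. Together with Eq.~\eqref{eq:coef}, this bounds the discarded part of the series. It also gives $\int|Z_N|\,dt\le2T\sum_{n=0}^Ne^{na_1}$, which bounds the effect of errors in $\hat r_j$. Adding the two contributions,
\begin{equation}
|\hat G_j-G_j|\le\frac{2BT\,e^{-(N+1)(a_0-a_1)}}{1-e^{-(a_0-a_1)}}
+\delta\,Te^{\Gamma(T+2\sigma)}\left(1+\frac{2e^{(N+1)a_1}}{e^{a_1}-1}\right).
\label{eq:erranalytic}
\end{equation}
For $\delta<1$, choose $N+1=\lceil a_0^{-1}\ln(1/\delta)\rceil$. Both terms are then $O(\delta^\theta)$ with $\theta=1-a_1/a_0$.

To estimate $\theta$, put $v_i=c\cosh a_i$ and $E=e^{-\pi T/2\sigma}$. Then
\begin{equation}
a_0-a_1=\int_{v_1}^{v_0}\frac{dv}{\sqrt{v^2-c^2}}\ge v_0-v_1
=\frac{2E\,(e^{-\pi/2}-e^{-\pi})}{(1+Ee^{-\pi/2})(1+Ee^{-\pi})}\ge\frac E4 .
\end{equation}
Also $a_0<1$, because $1/c<\cosh1$. We have proved the following.

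{\bf Result 2.} \emph{Under the hypotheses of this subsection, for fixed initial conditions and any $\Gamma\ge0$, the weight \eqref{eq:wanalytic} gives every component of the gradient with the error \eqref{eq:erranalytic}. With $N$ chosen as above,}
\begin{equation}
|\hat G_j-G_j|=O(\delta^\theta),\qquad \theta\ge\tfrac14\,e^{-\pi T/2\sigma}.
\label{eq:theta}
\end{equation}
\emph{In particular, with perfect measurements the estimate converges to the exact gradient as $\beta\to0$.}

The weight depends only on $T$, $\Gamma$, $\sigma$ and $N$. No further knowledge of the system is needed. The input may be aperiodic, the motion may be unstable, and $L_0$ may contain magnetic terms that break time reversal symmetry.

\subsection{The precision required cannot be reduced}

The exponent in Eq.~\eqref{eq:theta} is very small when $T\gg\sigma$, as is typical of analytic continuation along a strip \cite{Trefethen20}. We now show that this is a property of the problem rather than of our rule.

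We return to the pair \eqref{eq:pair}, with forces $|f|\le1$ and with $A$ recorded to accuracy $\delta$. These systems are linear, so our rule can be run on them with $\beta=1$, and $\delta$ has the same meaning as before. If $|A|\le\delta$ in all the allowed experiments, then the record $A\equiv0$ is compatible with both systems. Any estimate is then wrong by at least $G^+$ for one of them.

Put $k=\pi/2\sigma$ and let $\Lambda\ge1$. For real $t_0$, the functions $\exp(-\Lambda e^{\pm k(t-t_0)})$ are entire and bounded by $1$ on the strip $|{\rm Im}\,t|\le\sigma$. The systems below therefore satisfy the hypotheses of Result 2, with $B$ bounded independently of $\Lambda$. The constants $K_1$ and $K_2$ are also independent of $\Lambda$.

{\bf Forces applied only from the time at which the cost acts.} Suppose that $f=0$ for $t<T-\sigma$, as is the case for our rule. Take $\nu=1$ and $\mu=\exp(-\Lambda e^{k(t-T+\sigma)})$. Then $A=0$ before $T-\sigma$, and Eq.~\eqref{eq:Abound} gives $|A|\le K_1e^{-\Lambda}$ at all later times. By Eq.~\eqref{eq:Gbound}, $G^+\ge K_0\exp(-\Lambda e^{-k(T-2\sigma)})$.

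{\bf Forces applied at any time.} Take $\mu=\exp(-\Lambda e^{k(t-T/2)})$ and $\nu=\exp(-\Lambda e^{-k(t-T/2)})$. Then $\mu\nu=\exp[-2\Lambda\cosh k(t-T/2)]$, so $|A|\le K_2e^{-2\Lambda}$ at all times. By Eq.~\eqref{eq:Gbound}, $G^+\ge K_0\exp(-2\Lambda e^{-k(T/2-\sigma)})$.

In each case we choose $\Lambda$ so that the bound on $|A|$ equals $\delta$.

{\bf Result 3.} \emph{Let $T>2\sigma$. For small $\delta$, every estimate based on output experiments has a worst case error of at least a constant times $\delta^{\theta'}$, where}
\begin{equation}
\theta'=\begin{cases}e^{\pi}\,e^{-\pi T/2\sigma}&\text{if no force is applied before the cost acts},\\[2pt]
e^{\pi/2}\,e^{-\pi T/4\sigma}&\text{for arbitrary bounded forces}.\end{cases}
\end{equation}

In the first class, the exponent of Result 2 is thus optimal up to a numerical factor. In the second, the exponent must still be exponentially small in $T/\sigma$, however many runs are used. Long aperiodic tasks are therefore intrinsically ill conditioned for output experiments. Periodic tasks can behave much better.

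\subsection{Periodic trajectories}

\subsubsection{Exact cancellation at any damping}

We drop the assumption of analyticity. The system starts on its periodic orbit, is nudged during one period, and is then observed for $N$ more periods. If the orbit is an attractor, the starting state is reached by waiting.

Let $M$ be the monodromy matrix of $\dot\eta=D\eta$, whose eigenvalues are the Floquet multipliers. Equation~\eqref{eq:conf} implies $M^\top JM=e^{-\Gamma T}J$, so
\begin{equation}
\tilde M\equiv e^{\Gamma T}M=J^{-1}(M^\top)^{-1}J .
\label{eq:pairing}
\end{equation}
The eigenvalues of $\tilde M$ are thus the inverses of the multipliers, and none equals $1$.

We apply Eq.~\eqref{eq:master} with $\tau=(n+1)T$. Since $\xi$ is periodic and $\eta((n+1)T)=M^n\eta(T)$,
\begin{equation}
G_j=S_n+\xi(0)^\top J\tilde M^nb,\qquad S_n=\int_0^{(n+1)T}e^{\Gamma t}r_j\,dt,\qquad b=e^{\Gamma T}\eta(T).
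\label{eq:Sn}
\end{equation}
For a linearly attracting orbit the eigenvalues of $\tilde M$ lie outside the unit circle, so the sequence $S_n$ generally diverges. We can nevertheless extract $G_j$ from it.

Let $q(\lambda)=\sum_{n=0}^Nq_n\lambda^n$ be a real polynomial with $q(1)=1$, and choose
\begin{equation}
w(t)=e^{\Gamma t}\sum_{n=\lfloor t/T\rfloor}^Nq_n,\qquad 0\le t<(N+1)T .
\label{eq:wperiodic}
\end{equation}
Then $\int w\,r_j\,dt=\sum_nq_nS_n$, and Eq.~\eqref{eq:Sn} gives
\begin{equation}
G_j=\int w\,r_j\,dt+\xi(0)^\top J\,q(\tilde M)\,b .
\label{eq:qbias}
\end{equation}
Let $\chi$ be the characteristic polynomial of $\tilde M$, and take $q=\chi/\chi(1)$. The last term then vanishes by the Cayley--Hamilton theorem.

This choice requires the multipliers, but with exact data they need not be known in advance. The sequence $G_j-S_n$ obeys a linear recurrence whose minimal polynomial $\chi_j$ divides $\chi$. Since $\chi_j(1)\ne0$, the measurable differences $S_{n+1}-S_n$ have the same minimal polynomial. A recurrent sequence of order at most $2d$ is determined by its first $4d$ terms. Hence $S_0,\dots,S_{4d}$ determine $\chi_j$, and $q=\chi_j/\chi_j(1)$ gives $G_j=\sum_nq_nS_n$. This is Shanks' transformation \cite{Shanks55}.

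{\bf Result 4.} \emph{For any periodic orbit with no multiplier equal to $1$, and any $\Gamma\ge0$, the weight \eqref{eq:wperiodic} with $q=\chi/\chi(1)$ gives $G_j=\int w\,r_j\,dt$ exactly, for all $j$, in $2d+1$ periods. If nothing is known about the multipliers, $G_j$ is still determined by $r_j$ over $4d+1$ periods.}

The bias of order $\Gamma T$ in \cite{Massar25} is thereby removed completely. For a large network, however, one wants a shorter observation and weights that need no fine tuning.

\subsubsection{Fixed weights}

By Eq.~\eqref{eq:pairing}, the multipliers are symmetric under reflection in the circle of radius $e^{-\Gamma T/2}$. A simple multiplier on this circle therefore stays on it when the system is slightly changed. Suppose that $M$ is diagonalisable and that all its multipliers have the form
\begin{equation}
e^{-\Gamma T/2}e^{i\varphi},\qquad \Delta\le\varphi\le2\pi-\Delta ,
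\label{eq:arc}
\end{equation}
for some $0<\Delta<\pi$. The angle $\Delta$ measures the detuning of the modes from the harmonics of the drive.

Define $\kappa>0$ by
\begin{equation}
\cosh\left(\kappa+\frac{\Gamma T}4\right)=\frac{\cosh(\Gamma T/4)}{\cos(\Delta/2)} .
\end{equation}
Since $\cosh(\kappa+s)\le e^\kappa\cosh s$, we have $\kappa\ge-\ln\cos(\Delta/2)$ for every $\Gamma$. For even $N$ we take a rescaled Dolph--Chebyshev window \cite{Dolph46},
\begin{equation}
q(\lambda)=\frac{e^{N\Gamma T/4}\,e^{iN\varphi/2}}{\cosh N(\kappa+\Gamma T/4)}\;
\mathsf T_N\!\left(\frac{\cos(\varphi/2)}{\cos(\Delta/2)}\right),\qquad \lambda=e^{\Gamma T/2}e^{i\varphi}.
\label{eq:dolph}
\end{equation}
As $\mathsf T_N$ is even, this is a real polynomial of degree $N$ in $\lambda$. Setting $\varphi=\pm i\Gamma T/2$ gives
\begin{equation}
q(1)=1,\qquad q(e^{\Gamma T})=e^{N\Gamma T/2}.
\end{equation}
On the arc $\Delta\le\varphi\le2\pi-\Delta$, which contains the spectrum of $\tilde M$, the Chebyshev factor is at most $1$ in modulus. Hence $|q|\le2e^{-\kappa N}$ there, and the last term of Eq.~\eqref{eq:qbias} is $O(e^{-\kappa N})$.

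The coefficients $q_n$ are nonnegative. To see this, use Taylor's formula for $s\ge1$,
\begin{equation}
\mathsf T_N(sv)=\sum_n\frac{(s-1)^n}{n!}\,v^n\,\mathsf T_N^{(n)}(v).
\end{equation}
Differentiation and multiplication by $v$ both preserve the nonnegativity of Chebyshev coefficients. So $\mathsf T_N(sv)$ is a nonnegative combination of the $\mathsf T_n(v)$, which equal $\cos(n\varphi/2)$ for $v=\cos(\varphi/2)$. It follows that
\begin{equation}
\int|w|\,dt=\sum_nq_n\int_0^{(n+1)T}e^{\Gamma t}dt\le(N+1)Te^{\Gamma T}q(e^{\Gamma T}).
\end{equation}
Combining the two estimates,
\begin{equation}
|\hat G_j-G_j|\le Ke^{-\kappa N}+\delta\,(N+1)\,T\,e^{\Gamma T}e^{N\Gamma T/2},
\label{eq:errperiodic}
\end{equation}
with $K$ independent of $N$.

\subsubsection{Large networks}

It remains to give a checkable condition for Eq.~\eqref{eq:arc}, and to control $K$ as $d$ grows. Take $L_0=\frac m2|\dot x|^2-V(x,t,\alpha)$, and put $P(t)=V''/m-\Gamma^2/4$ along the orbit. Suppose that, for all $t$ and some integer $l\ge0$,
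\begin{equation}
\omega_-^2\le P(t)\le\omega_+^2,\qquad l\pi<\omega_-T\le\omega_+T<(l+1)\pi .
\label{eq:zone}
\end{equation}
This is a classical stability condition \cite{YS75}. We give a direct argument, because we need constants that depend only on $m,\Gamma,T,\omega_\pm$. We call such constants uniform.

For a solution $(\delta x,\delta p)$ of the homogeneous linearised equation, $y=e^{\Gamma t/2}\delta x$ obeys $\ddot y+Py=0$. Let $\Psi$ be the monodromy matrix of this equation, which is symplectic. Then
\begin{equation}
\tilde M=e^{\Gamma T/2}U^{-1}\Psi U,\qquad U(\delta x,\delta p)=(\delta x,\ \delta p/m+\Gamma\delta x/2).
\end{equation}

{\bf Location of the multipliers.} Suppose that $\ddot y+Py=0$ has a nonzero solution under some self-adjoint boundary conditions on $[0,T]$. In the $L^2$ norm,
\begin{equation}
\left\|-\ddot y-\tfrac12(\omega_+^2+\omega_-^2)y\right\|\le\tfrac12(\omega_+^2-\omega_-^2)\|y\| .
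\end{equation}
So $-d^2/dt^2$, with the same boundary conditions, has an eigenvalue in $[\omega_-^2,\omega_+^2]$.

For Dirichlet conditions the eigenvalues are $(n\pi/T)^2$, and Eq.~\eqref{eq:zone} excludes this. The end values $y(0)$ and $y(T)$ therefore determine a unique solution, for every $P$ between the two bounds. For the conditions $(y,\dot y)(T)=e^{i\varphi}(y,\dot y)(0)$ the eigenvalues are $(\varphi+2\pi n)^2/T^2$. Any eigenvalue $e^{i\varphi}$ of $\Psi$ on the unit circle thus has $\Delta\le\varphi\le2\pi-\Delta$, with
\begin{equation}
\Delta={\rm dist}\left([\omega_-T,\omega_+T],\,2\pi\mathbb Z\right)>0 .
\label{eq:Delta}
\end{equation}

{\bf An invariant norm.} For $Y=(y(0),\dot y(0))$, consider the quadratic form
\begin{equation}
Q(Y)=Y^\top J\Psi Y=y(0)\cdot\dot y(T)-\dot y(0)\cdot y(T).
\end{equation}
It is invariant under $\Psi$, because $\Psi$ is symplectic. Write $y(0)=e-o$ and $y(T)=e+o$. Decompose $y=y_e+y_o$, where the solution $y_e$ has end values $(e,e)$ and the solution $y_o$ has end values $(-o,o)$. For two solutions, the symmetric form
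\begin{equation}
W(y,y')=\int_0^T(\dot y\cdot\dot y'-y\cdot Py')\,dt
\end{equation}
equals $[y\cdot\dot y']_0^T$. Therefore
\begin{equation}
Q=W(y_e,y)-W(y_o,y)=W(y_e,y_e)-W(y_o,y_o).
\end{equation}

At fixed end values the action is stationary, so a variation $\delta P$ changes $W(y,y)$ by $-\int y\cdot\delta P\,y\,dt$. By interpolating linearly in $P$, we see that $W(y,y)$ lies between its values for $P=\omega_+^2$ and $P=\omega_-^2$. For constant $P=\omega^2$, solving explicitly gives
\begin{equation}
W(y,y)=-2\omega\tan(\omega T/2)\,|e|^2+2\omega\cot(\omega T/2)\,|o|^2 .
\end{equation}
By Eq.~\eqref{eq:zone}, the tangent and cotangent both have the sign $(-1)^l$ at $\omega=\omega_\pm$. Hence $(-1)^{l+1}Q$ lies between two uniform positive multiples of $|e|^2+|o|^2$.

The latter quantity is uniformly equivalent to $|Y|^2$. In one direction this is Gronwall's inequality. In the other, $\dot y(0)=-\frac12\partial W(y,y)/\partial y(0)$, and we have just bounded $W(y,y)$ uniformly as a quadratic form in the end values.

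It follows that $\Psi$ is orthogonal for an inner product uniformly equivalent to the Euclidean one. It is thus diagonalisable, with eigenvalues on the unit circle, and Eq.~\eqref{eq:arc} holds with the angle \eqref{eq:Delta}. By the spectral theorem, $e^{\kappa N}\|q(\tilde M)\|$ and $\|(I-M)^{-1}\|$ are uniformly bounded.

Finally, $(I-M)\xi(0)$ is the value at time $T$ of the solution of the first of Eqs.~\eqref{eq:lin} that starts from zero. Gronwall's inequality then bounds $|\xi(0)|$ and $|b|$ by uniform multiples of $\sup|\nabla A_j|$ and $\sup|\nabla C|$, the suprema being taken along the orbit. We have proved the following.

{\bf Result 5.} \emph{If $M$ is diagonalisable and its multipliers satisfy Eq.~\eqref{eq:arc}, the weights \eqref{eq:wperiodic} and \eqref{eq:dolph} give the gradient with the error \eqref{eq:errperiodic}, at any damping. Choosing $N$ to be the even integer nearest to $\ln(1/\delta)/(\kappa+\Gamma T/2)$ gives}
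\begin{equation}
|\hat G_j-G_j|=O\!\left(\delta^{\,\theta}\ln\frac1\delta\right),\qquad\theta=\frac{\kappa}{\kappa+\Gamma T/2}.
\end{equation}
\emph{The hypothesis holds under Eq.~\eqref{eq:zone}. In that case $K\le K'\sup|\nabla A_j|\,\sup|\nabla C|$, where $K'$ depends only on $m,\Gamma,T,\omega_\pm$, and not on $d$ or on the number of parameters.}

For instance, $\Gamma T=1$ and $\Delta=\pi/2$ give $\kappa\approx0.67$ and $\theta\approx0.57$. The bound on the bias is then roughly halved for each period observed.

For the network of Section~\ref{sec:example}, Eq.~\eqref{eq:hess} allows us to take $\omega_\pm^2=(k_0\pm k_1)/m-\Gamma^2/4$. Condition \eqref{eq:zone} then restricts the weights and the period, but not the amplitude or waveform of the input. Under this condition a periodic orbit exists by Schauder's theorem, since the nonlinear forces are bounded and the linear part is non-resonant. For $\Gamma>0$ it is an attractor, because all its multipliers have modulus $e^{-\Gamma T/2}$.

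\section{Conclusion}

The boundary term that limits Equilibrium Propagation in Lagrangian systems does not have to vanish, because it can be measured. It is contained in the ring-down of the conjugate variables that the method already monitors. Two forward runs, with forces on the outputs only, then give the gradient of a nonlinear damped system to any accuracy.

For fixed initial conditions this works for analytic Lagrangians and fails for smooth ones. The precision required is severe when the task is long compared with the time scale $\sigma$ of the motion, and no output experiment avoids this. When time reversal is available, echo methods remain preferable for such tasks. For periodic trajectories the bias can be cancelled at any damping. Under the non-resonance condition \eqref{eq:zone}, a bias $\varepsilon$ is reached in $O(\ln(1/\varepsilon))$ periods, whatever the size of the network.

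Our results require damping proportional to the mass, at a known rate. Any known linear friction can be brought to this form by adding passive damping, although it is then the modified system that is trained. The weights grow with $\Gamma T$, so the overdamped limit is not covered. Measurement errors were treated in the worst case, and we have not tested the rule numerically.

Natural next steps are to treat non-proportional friction and thermal noise, and to find well conditioned weights for quasiperiodic inputs.

\end{document}
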